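\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}

\title{\textbf{The limits of weak saturation stability in random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(G,F)$ is the least number of edges of $G$ from which all the others can be restored one at a time, each completing a copy of $F$. For constant $p$, it is known that $\wsat(\Gnp,F)=(1+o(1))\wsat(K_n,F)$ with high probability, and Kalinichenko and Zhukovskii conjectured that the two numbers are equal. We disprove this conjecture with a connected graph for which they differ by $\Theta(n/\log n)$. For every $F$, we show that they differ by $O(n/(\log n)^{1/3})$ outside a set of $n$ of logarithmic density zero. We also prove that the asymptotic equality holds for all $F$ if and only if $p=n^{-o(1)}$. Finally, our example disproves Tuza's conjecture that $\wsat(K_n,F)=c_Fn+O(1)$.
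\end{abstract}

\section{Introduction}

We work with finite simple graphs, and $F$ always denotes a graph without isolated vertices. A spanning subgraph $H$ of a graph $G$ is \emph{weakly $(G,F)$-saturated} if the remaining edges of $G$ can be added to $H$ one by one so that each lies in a copy of $F$ at the moment it is added. The \emph{weak saturation number} $\wsat(G,F)$ is the least number of edges of such an $H$. It is often required that $H$ be $F$-free, which is automatic when $H$ is minimum. We abbreviate $\wsat(K_n,F)$ to $\wsat(n,F)$.

Weak saturation goes back to Bollob\'as \cite{Bol}. The value $\wsat(n,K_s)=(s-2)n-\binom{s-1}{2}$ for $n\geqslant s$ follows from the work of Lov\'asz \cite{Lov}. Alon \cite{Alon} showed that every $F$ has a constant $c_F$ with $\wsat(n,F)=(c_F+o(1))n$. Tuza \cite{Tuza} conjectured that in fact $\wsat(n,F)=c_Fn+O(1)$. Ascoli and He \cite{AH} confirmed this when $c_F$ is less than half the minimum degree $\delta(F)$.

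Let $\Gnp$ be the binomial random graph. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. For constant $p\in(0,1)$ and complete $F$, Kor\'andi and Sudakov \cite{KS} discovered that
\begin{equation}\label{eq:exact}
\wsat(\Gnp,F)=\wsat(n,F)
\end{equation}
with high probability. The threshold for this property was studied in \cite{BMTZ,CPSTZ}. Kalinichenko and Zhukovskii \cite{KZ} proved \eqref{eq:exact} for complete bipartite graphs and conjectured it for every $F$ and every constant $p$. Kalinichenko, Miralaei, Mohammadian, and Tayfeh-Rezaie \cite[Theorem 1.4]{KMMT} proved that \eqref{eq:exact} holds with high probability whenever $\wsat(n,F)\geqslant(\delta(F)-1)n-O(1)$ and $p\geqslant n^{-\varepsilon}$, for a suitable $\varepsilon=\varepsilon(F)>0$. For arbitrary $F$, they obtained the following asymptotic version of the conjecture; see also \cite[Section 4]{TZ2}.

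\begin{theorem}[\cite{KMMT}]\label{thm:old}
For every $F$ and every constant $p\in(0,1)$, with high probability
\begin{equation}\label{eq:asymp}
\wsat(\Gnp,F)=(1+o(1))\,\wsat(n,F).
\end{equation}
\end{theorem}

In this paper we examine how far Theorem \ref{thm:old} can be strengthened. Our main result shows that the conjecture of Kalinichenko and Zhukovskii fails by an almost linear amount.

\begin{theorem}\label{thm:main}
There are a connected graph $F_*$ and constants $c,\gamma>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\wsat(n,F_*)=cn+O(\log n)$.
\item For every positive integer $t$, every $K_{t,t}$-free graph $G$ with $n$ vertices and $\delta(G)\geqslant1/\gamma$ satisfies $\wsat(G,F_*)\geqslant(c+\gamma/t)n$.
\item If $n^{-\gamma}\leqslant p\leqslant1-n^{-1/4}$, then with high probability
\[
\wsat(\Gnp,F_*)-\wsat(n,F_*)=\Theta\left(\frac{n\log(1/p)}{\log n}\right).
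\]
\end{enumerate}
\end{theorem}

The upper bound in (iii) comes from the following estimate for arbitrary $F$.

\begin{theorem}\label{thm:upper}
Let $F$ have $s$ vertices, let $k=k(n)$ be an integer with $2s\leqslant k\leqslant n^{1/3}$, and let $p\geqslant n^{-1/(4k)}$. Then, with high probability,
\[
\wsat(n,F)\leqslant\wsat(\Gnp,F)\leqslant\frac nk\big(\wsat(k,F)+s^2\big).
\]
\end{theorem}

Together, these results extend Theorem \ref{thm:old} to the whole range of $p$ in which it is true.

\begin{corollary}\label{cor:range}
Let $p=p(n)$. Then \eqref{eq:asymp} holds with high probability for every $F$ if and only if $p=n^{-o(1)}$.
\end{corollary}

We also improve the error term of Theorem \ref{thm:old} for most $n$. For those $n$, the graph $F_*$ is the worst possible up to the exponent of the logarithm. A set $\mathcal E$ of positive integers has \emph{logarithmic density zero} if $\sum_{n\in\mathcal E,\,n\leqslant N}1/n=o(\log N)$.

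\begin{theorem}\label{thm:rate}
For every $F$ and every constant $p\in(0,1)$, there is a set $\mathcal E$ of logarithmic density zero such that, with high probability as $n\to\infty$ outside $\mathcal E$,
\[
\wsat(\Gnp,F)=\wsat(n,F)+O\big(n/(\log n)^{1/3}\big).
\]
\end{theorem}

Our analysis of $F_*$ refutes Tuza's conjecture as well.

\begin{theorem}\label{thm:tuza}
There is $\eta>0$ such that, for large $N$, all but at most $\sqrt N$ positive integers $n\leqslant N$ satisfy $\wsat(n,F_*)\geqslant c_{F_*}n+\eta\log n$.
\end{theorem}

Theorems \ref{thm:upper} and \ref{thm:rate} are proved in Section \ref{sec:upper}. We construct $F_*$ in Section \ref{sec:graph}, prove Theorems \ref{thm:main} and \ref{thm:tuza} in Section \ref{sec:lower}, and deduce Corollary \ref{cor:range} in Section \ref{sec:small}.

Several ingredients are borrowed. Covering $\Gnp$ by cliques and saturating each one optimally is the strategy of \cite{KMMT}. Counting the edges at vertices that enter a copy of $F$ for the first time is the method of Terekhov and Zhukovskii \cite{TZ1}, and our pieces refine the activation partition of Ascoli and He \cite{AH}. The device of combining many patterns in one graph, so that a large clique can host those not in use, also appears in \cite{AH}.

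We write $[q]=\{1,\ldots,q\}$. The subgraph of $G$ induced on $X$ is $G[X]$, and $G-X$ is obtained by deleting $X$. Copies and embeddings need not be induced. Logarithms are natural unless a base is shown.

\section{Asymptotic stability}\label{sec:upper}

The case $F=K_2$ is trivial, so let $F$ have $s\geqslant3$ vertices. Put $f(m)=\wsat(m,F)$ and let $G\sim\Gnp$. Note that an edge completing a copy of $K_s$ also completes a copy of $F$.

To find an $r$-clique among the common neighbors of a set $T$ in a disjoint set $U$, we use a \emph{greedy search}. It goes through $U$ in a fixed order, keeps a vertex if it is adjacent to all of $T$ and to all vertices kept before, and stops once $r$ vertices are kept. The Chernoff bound gives the following.

\begin{observation}\label{obs:greedy}
If $\mu=p^{|T|+r}|U|\geqslant2r$, then the greedy search fails with probability at most $e^{-\mu/8}$. Every pair it examines contains a vertex of $T$ or a kept vertex.
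\end{observation}

Fix a set $Z$ of $\lfloor n^{1/3}\rfloor$ vertices. We will choose a set of \emph{initial} edges of $G$ that includes all edges of $G[Z]$. An edge of $G$ is \emph{active} if it is initial or can be reached by repeatedly adding edges of $G$ that complete copies of $F$. A vertex is \emph{tied} if all its edges to $Z$ are active. In particular, the vertices of $Z$ are tied.

\begin{lemma}\label{lem:tied}
If $p\geqslant n^{-1/(8s)}$, then with high probability $\wsat(G,F)\geqslant f(n)$ and the following hold for every choice of initial edges.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every edge of $G$ between tied vertices is active.
\item A vertex joined by active edges to all of an $(s-2)$-clique of tied vertices is tied.
\item Any vertex can be tied by adding at most $s-2$ initial edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p^{2s}|Z|=\Omega(n^{1/12})$. By Observation \ref{obs:greedy} and the union bound, with high probability every set of at most $s$ vertices has an $(s-2)$-clique among its common neighbors in $Z$. Applied to pairs, this gives (i). It also shows that $G$ is weakly $(K_n,F)$-saturated, whence $\wsat(G,F)\geqslant f(n)$.

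For (ii), let $v$ be the vertex and $S$ the clique, and let $u\in Z\setminus S$ be a neighbor of $v$. Choose an $(s-2)$-clique $S'\subseteq Z$ of common neighbors of $S\cup\{u,v\}$. For each $w\in S'$, the clique $S\cup\{v,w\}$ shows that $vw$ is active. Then the clique $S'\cup\{u,v\}$ shows that $uv$ is active. Part (iii) follows from (ii) with a clique in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The lower bound is in Lemma \ref{lem:tied}. Remove $k$-cliques from $G$ by greedy search as long as at least $n^{2/3}$ vertices remain. Each search leaves all pairs of remaining vertices unexamined, and $p^kn^{2/3}\geqslant n^{5/12}\geqslant2k$. So all searches succeed with high probability.

In each clique, choose $f(k)$ initial edges that make all its edges active, and tie $s-2$ of its vertices. By Lemma \ref{lem:tied}(ii), the whole clique is then tied. Tie the uncovered vertices individually. Now all edges are active, and the number of initial edges is at most
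\[
\binom{|Z|}{2}+\frac nk\big(f(k)+(s-2)^2\big)+(s-2)n^{2/3}\leqslant\frac nk\big(f(k)+s^2\big).\qedhere
\]
\end{proof}

To prove Theorem \ref{thm:rate}, we imitate an optimal process on a clique far larger than any clique of $G$.

\begin{lemma}\label{lem:imitate}
Let $p\in(0,1)$ be constant, $d=\lceil(\log n)^{1/3}\rceil$, and $x=np^{2d^2}$. If $m$ is an integer with $x/2\leqslant m\leqslant x$, then $\wsat(G,F)\leqslant nf(m)/m+O(n/d)$ with high probability.
\end{lemma}

\begin{proof}
Let $H$ be a minimum weakly $(K_m,F)$-saturated graph on $[m]$. Insert the edges of $K_m$ into the empty graph one by one, first those of $H$ and then the others in the order of a saturation process. At first all vertices are \emph{live}. After each insertion, repeat the following as long as possible. If a live vertex has at least $s-2$ retired neighbors, \emph{retire} it. Otherwise, if a live vertex has degree at least $d$, retire it and call it a \emph{seed}. Eventually all vertices are retired.

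When a seed retires, it has at least $d-s$ live neighbors. Each of them has fewer than $s-2$ retired neighbors and gains one. Hence there are at most $sm/(d-s)$ seeds.

Call an edge outside $H$ \emph{essential} if it has a live end when inserted. There are at most $dm$ essential edges. For each essential edge $e$, let $X_e$ be the vertex set of a copy of $F$ that it completes. For each vertex $v$ that is not a seed, let $X_v$ consist of $v$ and $s-2$ retired neighbors that caused it to retire. This is a list of at most $2dm$ sets, each of size at most $s$.

Call a vertex a \emph{hub} if it lies in more than $d^2$ sets of the list. There are at most $2sm/d$ hubs. A random coloring shows that the hubs can be colored with $d^2$ colors so that at most $s^2m/d$ sets of the list contain two hubs of the same color. Call these sets \emph{spoiled}.

Define a graph $J$ whose vertices are the $d^2$ colors and the non-hubs. Each color is adjacent to all other vertices, and two non-hubs are adjacent if they lie in a common set of the list. Then $|V(J)|=(1+O(1/d))m$. Let $\psi\colon[m]\to V(J)$ send each hub to its color and fix each non-hub. It maps every unspoiled set injectively onto a clique.

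We claim that all vertices of a copy of $J$ in $G$ can be tied with $f(m)+O(m/d)$ initial edges. Tie the colors, the images of the seeds, and the images of the vertices $v$ with $X_v$ spoiled. If $e\in E(H)$ or $X_e$ is spoiled, make $\psi(e)$ initial, provided it is an edge of $G$. By induction along the procedure, the image of every retired vertex is tied, and the image of every inserted edge is active whenever it is an edge of $G$. Indeed, apart from the cases just paid for, there are three possibilities:
\begin{itemize}
\item an edge with two retired ends is handled by Lemma \ref{lem:tied}(i);
\item for an essential edge $e$, the edge $\psi(e)$ completes a copy of $F$ in the clique $\psi(X_e)$;
\item a retiring vertex $v$ is handled by Lemma \ref{lem:tied}(ii) in the clique $\psi(X_v)$.
\end{itemize}
This proves the claim.

Next we remove disjoint copies of $J$ from $G$ as long as at least $n/d$ vertices remain. Find a $d^2$-clique for the colors by greedy search among $\lceil n^{2/3}\rceil$ remaining vertices. With probability $1-o(1/n)$, the search succeeds and the clique has at least $p^{d^2}n/(2d)\geqslant2s^2d^4m$ common neighbors among the other remaining vertices.

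The non-hubs induce a graph of maximum degree less than $sd^2$. Split them into $s^2d^4$ classes so that vertices in the same class are at distance at least three in this graph. Give each class its own set of $2m$ common neighbors. Embed the non-hubs one by one, each time examining the pairs between the images of the earlier non-hub neighbors and the unused vertices of the appropriate set. By the distance condition, no pair is examined twice. So each step fails with probability at most $\exp(-p^{sd^2}m)=\exp(-n^{1-o(1)})$. All examined pairs meet the resulting copy of $J$, so the next round starts afresh.

With high probability, we obtain at most $(1+O(1/d))n/m$ copies covering all but $n/d$ vertices. Apply the claim to each copy and tie the uncovered vertices individually. Since $f(m)=O(m)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Two disjoint cliques of size at least $s$, together with all edges between an $(s-2)$-subset of each, form a weakly saturated graph in the complete graph on their union. Thus $f(m)+s^2$ is subadditive for $m\geqslant s$, as in \cite{Alon}. Put
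\[
g(x)=\min_{s\leqslant m\leqslant x}\frac{f(m)+s^2}{m}.
\]
This function is positive and nonincreasing. Replacing $m$ by a multiple shows that the minimum is attained at some $m\geqslant x/2$. As $f(n)\geqslant ng(n)-s^2$, Lemmas \ref{lem:tied} and \ref{lem:imitate} give, with high probability,
\[
0\leqslant\wsat(G,F)-f(n)\leqslant n\big(g(np^{2d^2})-g(n)\big)+O(n/d).
\]
Let $\mathcal E$ be the set of large $n$ with $g(np^{2d^2})-g(n)>1/d$. It remains to bound its density.

For large $L$ and $\log n\in[L,2L]$, we have $d\leqslant2L^{1/3}$ and $p^{2d^2}\geqslant e^{-w}$, where $w=8L^{2/3}\log(1/p)$. If such an $n$ lies in $\mathcal E$ and $\log n\in[L+jw,L+(j+1)w]$, then
\[
g\big(e^{L+(j-1)w}\big)-g\big(e^{L+(j+1)w}\big)>\tfrac12L^{-1/3}.
\]
Since $g$ converges, the sum of the left side over all $j\geqslant0$ is $o(1)$ as $L\to\infty$. So only $o(L^{1/3})$ values of $j$ occur, and the sum of $1/n$ over these $n$ is $o(L^{1/3}w)=o(L)$. Summing over $L=2^i$ completes the proof.
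\end{proof}

\section{The graph $F_*$}\label{sec:graph}

The graph $F_*$ is designed so that an economical weakly saturated graph consists mostly of large ternary trees of gadgets. A tree merges with the rest of the graph only after it has checked that it is balanced, and one of the checks joins all leaves of one branch to all leaves of another. In a $K_{t,t}$-free host, each tree therefore has $O(t)$ vertices. Since there is a constant surcharge per tree, this forces $\Omega(n/t)$ extra edges.

We use four \emph{tests}. Each has a \emph{start} and some \emph{steps}, all of which are pairs in $\{0,1,2\}^2$. For each $0\leqslant i<j\leqslant2$, there is a \emph{path test} with start $(i,j)$ and the single step $(j,i)$. The \emph{full test} has start $(0,1)$ and all nine steps.

There are twelve \emph{kinds}: the symbols $0,1,2,M$, and $Q_\tau,R_\tau$ for each test $\tau$. For large $q$, fix $55$ distinct elements of $[q]$, called \emph{terminals}, as follows:
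\begin{itemize}
\item one \emph{anchor};
\item an ordered set of \emph{feet} for each kind, eleven for $M$ and three for every other kind;
\item one \emph{head} for each kind, except that the kinds $0,1,2$ share a head, called the \emph{top}.
\end{itemize}
Our gadgets come from the asymmetry of random graphs, in the spirit of \cite{ER}.

\begin{lemma}\label{lem:blocks}
For all large $q$, there are graphs $A$ and $B$ on $[q]$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the terminals are independent in both, and $|E(A)|=|E(B)|+8$;
\item all degrees lie in $[0.94q,0.96q]$;
\item if $X,Y\in\{A,B\}$, then every permutation $\pi$ of $[q]$ maps at least $2000$ edges of $Y$ to non-edges of $X$, unless $X=Y$ and $\pi$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $A$ and $B$ independently from $\mathbb G(q,0.95)$. The terminals are independent in both with constant probability. Given this, the two edge counts are independent, identically distributed binomial variables of variance $\Theta(q^2)$. Hence (i) has probability $\Omega(1/q)$, whereas (ii) fails with probability $e^{-\Omega(q)}$.

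For (iii), consider the events that a pair $e$ is an edge of $Y$ and $\pi(e)$ is not an edge of $X$. Suppose $X=Y$ and $\pi$ moves $j\geqslant2$ vertices. Then $\pi$ moves at least $j(q-2)/2$ pairs, and we can select at least a third of them so that the sets $\{e,\pi(e)\}$ are disjoint. The corresponding events are independent, each with probability $0.95\cdot0.05$. So (iii) fails for $\pi$ with probability $e^{-\Omega(jq)}$, and there are at most $q^j$ such permutations. If $X\ne Y$, all $\binom q2$ events are independent, and (iii) fails for $\pi$ with probability $e^{-\Omega(q^2)}$. By the union bound, (iii) fails with probability $e^{-\Omega(q)}$.
\end{proof}

Fix a large $q$ and such graphs $A$ and $B$, and put
\[
c=\frac{|E(A)|+1/3}{q}<\frac q2.
\]
A \emph{block} of \emph{type} $A$ or $B$ is a copy of that graph, labeled by $[q]$. Its edges are \emph{block edges}. For blocks $x,y$ and a kind $\kappa$, the \emph{link} $\kappa(x,y)$ is the star joining the $\kappa$-feet of $x$ to the $\kappa$-head of $y$. Its edges are ordered as the feet are. Links of kinds $0,1,2$ are \emph{down links}. A block $x$ is \emph{marked} if the whole link $M(x,x)$ is present. We say that $x$ \emph{has children} if it is of type $B$ and there are marked blocks $x_0,x_1,x_2$ with the links $\kappa(x,x_\kappa)$ present for $\kappa=0,1,2$.

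Consider the following rules, in which $\tau$ is a test and all the blocks named, including children, are disjoint.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If $x$ is of type $A$, then add $M(x,x)$.
\item If $x$ has children, then add $Q_\tau(x_i,x_j)$, where $(i,j)$ is the start of $\tau$.
\item If $x,y$ have children and $Q_\tau(x,y)$ is present, then add $Q_\tau(x_k,y_l)$, where $(k,l)$ is a step of $\tau$.
\item If $x,y$ are of type $A$ and $Q_\tau(x,y)$ is present, then add $R_\tau(x,y)$.
\item If $x,y$ have children, $Q_\tau(x,y)$ is present, and $R_\tau(x_k,y_l)$ is present for every step $(k,l)$ of $\tau$, then add $R_\tau(x,y)$.
\item If $x$ has children and, for every test $\tau$ with its start $(i,j)$, the link $R_\tau(x_i,x_j)$ is present, then add $M(x,x)$.
\end{enumerate}
A \emph{pattern} is obtained by choosing a rule, its test and step where relevant, the types of the children, and an initial segment of the link to be added. The segment may be empty or whole. The pattern consists of the named blocks, the links required by the premise, and this segment.

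Let $K$ be a clique on $2q$ vertices, five of which are named $o_0,\ldots,o_4$. For each type and each $v\in[q]$, there is also an \emph{absorbing pattern}. It is a marked block of that type whose top is joined to $o_1,o_2,o_3$ and whose vertex $v$ is joined to $o_4$.

The graph $F_*$ consists of $K$, one copy of every pattern (including the absorbing ones) on its own new blocks, and an \emph{anchor edge} from the anchor of every block to $o_0$. It is connected. In this section and the next, $F=F_*$ and $s=|V(F_*)|$. The rules give the following at once.

\begin{observation}\label{obs:F}
In $F$, every unmarked block of type $B$ has its three down links. Every down link is whole, and its head lies in a marked block.
\end{observation}

\begin{lemma}\label{lem:Kn}
Let $N_h=q(3^{h+1}-1)/2$. For all $h\geqslant0$ and $m\geqslant s+4$,
\[
\wsat(m+N_h,F)\leqslant\wsat(m,F)+cN_h+3.
\]
Consequently, $\wsat(n,F)\leqslant cn+O(\log n)$.
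\end{lemma}

\begin{proof}
Use $\wsat(m,F)$ edges to generate a clique $C$ on $m$ vertices, and fix $o\in C$. Arrange the other $N_h$ vertices in blocks, indexed by the complete ternary tree of height $h$. The leaves have type $A$. Every other block has type $B$ and is joined by its down links to the three blocks below it. Join the top of the root to three vertices of $C\setminus\{o\}$. If there are $\beta$ blocks of type $B$, then there are $3\beta+1$ blocks in all, and we have used $(3\beta+1)|E(A)|+\beta+3\leqslant cN_h+3$ further edges.

Any one pattern can be placed on blocks of the tree, with the rest of $F$ placed in $C$ and $o_0$ sent to $o$. So every rule can be carried out, one edge at a time, on blocks whose anchors are joined to $o$. Moreover, the patterns of (R1) and (R2) with empty segment let us join the anchor of a block to $o$ as soon as all blocks below it are anchored and marked.

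We anchor and mark the blocks from the leaves upwards. Leaves are marked by (R1). For any other block and each test $\tau$, apply (R2), and then (R3) repeatedly. The two blocks of each resulting pair have the same depth, so they reach the leaves together. Apply (R4) there, and (R5) on the way back up. Then (R6) marks the block.

Now we merge the blocks into $C$ from the root downwards. The top of the current block has three neighbors in $C\setminus\{o\}$. The absorbing patterns join each of its vertices to all of $C$, except perhaps $o$ and these three neighbors. Every edge still missing in the union of $C$ and the block then completes a copy of $K_s$. Add these edges and enlarge $C$. This proves the inequality.

Since $N_0=q$ and $N_{h+1}\leqslant4N_h$, greedy subtraction writes $n-s-4$ as a sum of $O(\log n)$ numbers $N_h$ and a remainder less than $q$. Each remaining vertex costs at most $s-2$ edges.
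\end{proof}

\section{Failure of exact stability}\label{sec:lower}

Let $G$ be any graph on $n$ vertices with $\delta(G)\geqslant2q$. Let $H$ be a minimum weakly $(G,F)$-saturated graph, and put $D=|E(H)|-cn$. Fix a saturation process $e_1,e_2,\ldots$, with embeddings $\varphi_i$ of $F$ such that $e_i$ completes $\varphi_i(F)$. We first show that, when $D$ is small, $H$ resembles the construction above.

A vertex is \emph{born} at step $i$ if it lies in $\varphi_i(F)$ and in no earlier copy. We partition $V(G)$ into \emph{pieces}. Whenever $y$ is a block of $F$ or the clique $K$, the vertices of $\varphi_i(y)$ born at step $i$ form a piece, if there are any. Each vertex that is never born is a piece by itself.

A piece is a \emph{cell} if it is all of $\varphi_i(y)$ for an unmarked block $y$, where $i$ is its step of birth. A cell inherits the type and labels of $y$. It \emph{owns} the images of the block edges and the anchor edge of $y$ and, for type $B$, of its three down links. An owned link \emph{enters} the piece containing its head. By Observation \ref{obs:F}, if a link of a cell $X$ enters a cell $Y$, then $Y$ was born strictly before $X$.

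Let $H^+$ be obtained from $H$ by adding $e_i$ for every step $i$ at which a vertex is born. An edge of $\varphi_i(F)$ with an end born at step $i$ lies in no earlier copy, and hence lies in $H^+$. So all owned edges lie in $H^+$, and each has just one owner. Call the other edges of $H^+$ \emph{loose}. Let $H'$ be $H^+$ without the owned anchor edges.

The next lemma is our tool for showing that a process gets stuck.

\begin{lemma}\label{lem:barrier}
Let $\cU$ be a nonempty set of cells, let $\Gamma\supseteq H'$ be a graph on $V(G)$, and let $I,P,W$ partition $V(G)$. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W$ is a clique of $\Gamma$ containing the anchors of all cells and all vertices outside the cells of $\cU$;
\item each cell of $\cU$ has at most $56$ vertices outside $I$, and all edges of $\Gamma$ meeting $I$ are block edges of cells;
\item no triangle of $\Gamma-I$ meets $P$.
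\end{enumerate}
Then some embedding $\varphi$ of $F$ in $G$ maps exactly one edge outside $\Gamma$, maps $K$ into $W$, and maps each block either into $W$ or onto a cell of $\cU$, preserving type and labels. The exceptional edge is not a block edge, an anchor edge, or an edge of $K$.
\end{lemma}

\begin{proof}
Vertices of $I$ have degree less than $q$ in $\Gamma$, so $G\not\subseteq\Gamma$. Every edge of $G$ lies in $H'$ or in some $\varphi_i(F)$. Take the least $i$ with $\varphi_i(F)\not\subseteq\Gamma$ and put $\varphi=\varphi_i$. An edge of $\varphi(F)$ outside $\Gamma$ lies neither in $H'$ nor in an earlier copy. So it is $e_i$ or the anchor edge of a cell born at step $i$.

In particular, at most one edge of $\varphi(K)$ is outside $\Gamma$. Thus $\varphi(K)$ avoids $I$ by degrees and avoids $P$ by (c). Hence $\varphi(o_0)\in W$, and the anchor edges just mentioned lie in $\Gamma$ by (a). So $e_i$ is the only edge of $\varphi(F)$ outside $\Gamma$.

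Let $y$ be a block. If $\varphi(y)$ avoids $I$, then it lies in $W$ by (c), because every vertex of $y$ is in two edge-disjoint triangles. Suppose instead that $\varphi(y)$ meets $I$ in a cell $X$. By (b), at least $0.94q-57\geqslant q/2$ vertices of $y$ are mapped into $I\cap X$. Every vertex of $y$ has two neighbors among them, so $\varphi(y)=X$. At most $1+\binom{56}{2}<2000$ block edges of $y$ are mapped to pairs that are not block edges of $X$. By Lemma \ref{lem:blocks}(iii), type and labels are preserved. The last assertion follows.
\end{proof}

For a piece $X$, let $\ell(X)$ be the number of links entering it and $\lambda(X)$ the number of ends of loose edges in it. A cell $X$ is \emph{good} if $\lambda(X)=0$, $\ell(X)=1$, and the head of the entering link is the top of $X$. All other pieces are \emph{bad}.

\begin{lemma}\label{lem:stuck}
Every bad cell $X$ satisfies $\ell(X)+\lambda(X)\geqslant2$.
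\end{lemma}

\begin{proof}
Suppose not. Then at most one vertex $u$ of $X$ is the end of a loose edge or the head of an entering link. If $u$ is the top, it is the end of a single loose edge. Let $\cU=\{X\}$, let $P$ consist of the top of $X$, let $I$ consist of its nonterminals other than $u$, and let $W$ be the rest of $V(G)$. Obtain $\Gamma$ from $H'$ by making $W$ a clique. The top has at most one neighbor in $\Gamma-I$, so Lemma \ref{lem:barrier} applies.

The exceptional edge has an end mapped outside $W$. This end is the top or a nonterminal of a block $y$ mapped onto $X$. Hence either the top of $y$ is the head of a down link, or $y$ belongs to an absorbing pattern. In both cases $F$ has three edges from the top of $y$ to vertices outside $y$. At least two are mapped into $\Gamma$, a contradiction.
\end{proof}

Let $b$ be the number of bad pieces and $\ell$ the total number of links entering them.

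\begin{lemma}\label{lem:count}
We have $b+\ell\leqslant9D$.
\end{lemma}

\begin{proof}
Give each edge of $H^+$ weight $1$ and distribute the weight as follows. Each cell takes the edges it owns, and passes $1/3$ along each of its down links to the piece entered. Each loose edge gives $1/3$ to the piece at each of its ends. Finally, if $X\subseteq\varphi_i(y)$ is a piece born at step $i$ that is not a cell, then the edges of $\varphi_i(F[y])$ meeting $X$ give their last third to $X$. These edges are loose, and no edge is used in this way by two pieces.

Define the \emph{excess} of a piece $X$ to be its weight minus $c|X|+1$. As $|E(H^+)|-|E(H)|$ is at most the number of pieces, the excesses sum to at most $D$.

A cell of either type keeps weight $|E(A)|+1=cq+2/3$ from its own edges. So its excess is $(\ell(X)+\lambda(X)-1)/3$. This is zero for a good cell, and at least $(1+\ell(X))/9$ for a bad cell by Lemma \ref{lem:stuck}. It now suffices to show that every other piece $X$ receives at least $c|X|+2$ from loose edges, since its excess is then at least $1+\ell(X)/3$.

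A vertex that is never born has all its edges in $H$, and receives at least $2q/3$. A piece arising from $K$ receives at least $(q-1/2)|X|$. A whole marked block receives at least $|E(B)|+11=cq+8/3$.

In the remaining case, $X$ corresponds to a nonempty proper subset $S$ of a block $y$. Put $\mu=\min\{|S|,q-|S|\}$ and count only block edges. By Lemma \ref{lem:blocks}(ii), the number $\partial$ of edges between $S$ and its complement is at least $0.44q\mu$. The degrees deviate from their average by at most $0.02q$, and the deviations sum to zero. Hence $X$ receives at least
\[
\frac12\sum_{v\in S}d_y(v)+\frac{\partial}{6}\geqslant\frac{|E(B)|}{q}|S|-0.01q\mu+0.07q\mu\geqslant c|S|+2.\qedhere
\]
\end{proof}

If the down link of kind $\kappa$ of a good cell $X$ enters a good cell, call the latter the \emph{$\kappa$-child} of $X$ and denote it by $X_\kappa$. Each good cell is entered by only one link, and children are born before their parents. So the good cells form a rooted forest. A good cell is \emph{perfect of height $0$} if it has type $A$, and \emph{perfect of height $h\geqslant1$} if it has three children, all perfect of height $h-1$.

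The following key lemma says that the process cannot evade the tests.

\begin{lemma}\label{lem:tests}
Let $Z$ be a good cell of type $B$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $i\ne j$, and put $X^1=Z_i$, $X^{r+1}=(X^r)_j$, $Y^1=Z_j$, and $Y^{r+1}=(Y^r)_i$. If $X^m$ and $Y^m$ both exist, then they have the same type.
\item If $Z$ is perfect of height $h$, then $G$ contains $K_{3^{h-1},3^{h-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the assertions fails. We define a test $\tau$, sets of cells $\cX,\cY\subseteq\cU$, and a set of pairs $\cT\subseteq\cX\times\cY$.

In case (i), assume by symmetry that $i<j$, and let $\tau$ be the path test with start $(i,j)$. Put $\cX=\{X^1,\ldots,X^m\}$, $\cY=\{Y^1,\ldots,Y^m\}$, $\cU=\cX\cup\cY\cup\{Z\}$, and $\cT=\{(X^r,Y^r):r\leqslant m\}$.

In case (ii), let $\tau$ be the full test and $(i,j)=(0,1)$. Let $\cU=\cX=\cY$ consist of $Z$ and its descendants, and let $\cT$ consist of all pairs of distinct cells at the same depth below $Z$.

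In both cases $(Z_i,Z_j)\in\cT$. Also, if $(X,Y)\in\cT$ and both cells have type $B$, then $(X_k,Y_l)\in\cT$ for every step $(k,l)$ of $\tau$. Recursively, call $(X,Y)\in\cT$ \emph{matched} if $X$ and $Y$ have the same type, the first edge of $R_\tau(X,Y)$ is an edge of $G$, and, for type $B$, the pair $(X_k,Y_l)$ is matched for every step $(k,l)$.

The pair $(Z_i,Z_j)$ is not matched. Otherwise, in case (i), the pair $(X^m,Y^m)$ would be matched. In case (ii), the first $R_\tau$-feet of the leaves in the tree of $Z_0$ would be completely joined in $G$ to the $R_\tau$-heads of the leaves in the tree of $Z_1$.

\smallskip\noindent\emph{The graph $\Gamma$.}
Let $I$ be the set of nonterminals of the cells of $\cU$. Let $P$ consist of
\begin{itemize}
\item the feet of kinds $0,1,2$ of all cells of $\cU$, and the tops of all cells of $\cU\setminus\{Z\}$;
\item the feet and head of kind $M$ of $Z$;
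\item the feet of kinds $Q_\tau,R_\tau$ of the cells of $\cX$, and the heads of these kinds of the cells of $\cY$.
\end{itemize}
Let $W$ be the rest of $V(G)$. Obtain $\Gamma$ from $H'$ by making $W$ a clique, adding $Q_\tau(X,Y)$ for all $(X,Y)\in\cT$, and adding $R_\tau(X,Y)$ for all matched pairs. Call these added links, and the down links owned by cells of $\cU$, the \emph{listed} links.

The cells of $\cU$ are good and their terminals span no block edge. So every edge of $\Gamma-I$ meeting $P$ belongs to a listed link. Thus, in $\Gamma-I$, a head in $P$ is adjacent only to feet in $P$, and a foot in $P$ is adjacent either only to heads in $P$ or to a single vertex of $W$. No triangle of $\Gamma-I$ meets $P$, and Lemma \ref{lem:barrier} provides an embedding $\varphi$. We reach a contradiction by showing that $\varphi(F)\subseteq\Gamma$.

\smallskip\noindent\emph{Whole links.}
Call a block of $F$ \emph{inner} if it is mapped onto a cell of $\cU$, and \emph{outer} otherwise. A pair of blocks $(x,y)$ is \emph{free} if $\varphi(x)\notin\cX$ and $\varphi(y)\notin\cY$, and \emph{tracked} if $(\varphi(x),\varphi(y))\in\cT$. For a free pair, the feet and heads of $Q_\tau(x,y)$ and $R_\tau(x,y)$ are mapped into $W$.

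Consider a link that is wholly present in $F$. At least one of its edges is mapped into $\Gamma-I$. If its feet are mapped into $W$, then so is its head, since heads in $P$ have no neighbor in $W$. Otherwise its feet are mapped into $P$, and the link is mapped onto a listed link of the same kind. So every whole link is mapped into $\Gamma$, and we obtain three facts.
\begin{enumerate}[label=(\arabic*)]
\item No marked block is mapped onto $Z$, because no link of kind $M$ is listed.
\item Suppose $x$ has children. Then $x_\kappa$ is inner if and only if $x$ is inner and $\varphi(x)$ has a $\kappa$-child in $\cU$. In that case, $\varphi(x_\kappa)$ is this child. Here we use that $x_\kappa$ is marked, so that by (1) its top is mapped into $P$ whenever it is inner.
\item If $F$ contains the whole link $Q_\tau(x,y)$, then $(x,y)$ is free or tracked. If it contains the whole link $R_\tau(x,y)$, then $(x,y)$ is free or is mapped onto a matched pair.
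\end{enumerate}

\smallskip\noindent\emph{The remaining edges.}
The block of an absorbing pattern is marked, and the image of its top has a $\Gamma$-neighbor in $\varphi(K)\subseteq W$. By (1), the block is outer, so the pattern is mapped into $W$. It remains to consider the nonempty initial segments in the patterns of (R1)--(R6).

For (R1) and (R6), the segment is mapped into $W$ unless $\varphi(x)=Z$. This is impossible in (R1), because $Z$ has type $B$. In (R6), it would make $(Z_i,Z_j)$ matched, by (2) and (3).

For (R2)--(R5) with a test other than $\tau$, the segment is mapped into $W$. So assume the test is $\tau$.

For (R2), it suffices that $(x_i,x_j)$ be free or tracked, and we check this using (2). In case (ii), the pair is tracked if $x$ is inner and free otherwise. In case (i), it is tracked if $\varphi(x)=Z$. Otherwise it is free, because $Z_i$ is the only $i$-child in $\cX$ and $Z_j$ is the only $j$-child in $\cY$.

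For (R3), the pair $(x,y)$ is free or tracked by (3). If it is tracked, then so is $(x_k,y_l)$ by (2). If it is free, then so is $(x_k,y_l)$. Indeed, in case (ii), children of outer blocks are outer. In case (i), we have $(k,l)=(j,i)$, every $j$-child in $\cX$ has its parent in $\cX$, and every $i$-child in $\cY$ has its parent in $\cY$.

For (R4) and (R5), we may assume by (3) that $(x,y)$ is tracked. The cells $\varphi(x)$ and $\varphi(y)$ have the same type. The segment contains the first edge of $R_\tau(x,y)$, whose image is therefore an edge of $G$. In (R5), the pairs $(x_k,y_l)$ are tracked for all steps $(k,l)$, so their images are matched by (3). Hence $(\varphi(x),\varphi(y))$ is matched, and the segment is mapped into $\Gamma$. This completes the contradiction.
\end{proof}

\begin{lemma}\label{lem:groups}
If $G$ is $K_{t,t}$-free, then the good cells can be partitioned into at most $90D$ groups. The number of cells in each group is less than $14t$ and has the form $(3^u-3^v)/2$ with integers $u>v\geqslant0$.
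\end{lemma}

\begin{proof}
A perfect cell of height $h$ and its descendants form a tree of $(3^{h+1}-1)/2$ cells, and $3^{h-1}<t$ by Lemma \ref{lem:tests}(ii). By Lemma \ref{lem:tests}(i), any two perfect children of a good cell have the same height. So an imperfect good cell has at most two perfect children. Call it \emph{ordinary} if it has three children of which exactly two are perfect, and \emph{special} otherwise.

A special cell owns a link entering a bad piece or has at least two imperfect children. In the forest of imperfect good cells, every leaf owns a link entering a bad piece. This forest therefore has at most $\ell$ leaves and at most $\ell$ branching vertices. So there are at most $2\ell$ special cells. Make each of them a group.

The ordinary cells form at most $2\ell$ maximal paths, since each path ends just above its own special cell. For an ordinary cell $Z$, let $h(Z)$ be the height of its perfect children. Suppose that its imperfect child $Z_i$ is also ordinary. Choose $j\ne i$ such that $(Z_i)_j$ is perfect. The two sequences of Lemma \ref{lem:tests}(i) reach type $A$ at the indices $h(Z_i)+2$ and $h(Z)+1$, so $h(Z)=h(Z_i)+1$.

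Make each path, together with the trees of the perfect children of its cells, a group. Each cell $Z$ of the path accounts for $3^{h(Z)+1}$ cells. So the size of the group is
\[
\sum_{h=h_1}^{h_2}3^{h+1}=\frac{3^{h_2+2}-3^{h_1+1}}{2}<14t
\]
for some $h_1\leqslant h_2$.

The remaining good cells form trees of perfect cells whose roots are entered by links of special or bad cells. Make each of these at most $3(2\ell+b)$ trees a group. In total there are at most $10\ell+3b\leqslant90D$ groups, by Lemma \ref{lem:count}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bad pieces contain at most $2qb\leqslant18qD$ vertices. If $G$ is $K_{t,t}$-free, Lemma \ref{lem:groups} gives
\[
n\leqslant90D\cdot14tq+18qD\leqslant1300qtD.
\]
So (ii) holds for every positive $\gamma\leqslant1/(1300q)$. Taking $G=K_n$ and $t=n$ gives $\wsat(n,F)\geqslant cn$ for large $n$. With Lemma \ref{lem:Kn}, this proves (i).

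Let $n^{-3/4}\leqslant p<1$, and put $L=\log n/\log(1/p)$ and $t=\lceil3L\rceil\leqslant4L$. The probability that $\Gnp$ contains $K_{t,t}$ is at most $n^{2t}p^{t^2}\leqslant n^{-t}$. Its minimum degree exceeds $1/\gamma$ with high probability. Hence (ii) gives, with high probability,
\begin{equation}\label{eq:lower}
\wsat(\Gnp,F)\geqslant cn+\frac{\gamma\,n\log(1/p)}{4\log n}.
\end{equation}
In the range of (iii), we have $1/\gamma\leqslant L\leqslant n^{1/4}\log n$. So $\log n=o(n/L)$, and the lower bound follows from (i).

For the upper bound, take $\gamma$ small enough that there is always an integer $k=s+4+N_h$ with $2s\leqslant L/16\leqslant k\leqslant L/4$. Lemma \ref{lem:Kn} gives $\wsat(k,F)\leqslant ck+O(1)$. By Theorem \ref{thm:upper}, $\wsat(\Gnp,F)\leqslant cn+O(n/L)$ with high probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuza}]
Theorem \ref{thm:main}(i) gives $c_F=c$. Suppose that $2q<n\leqslant N$ and $D=\wsat(n,F)-cn\leqslant\eta\log N$. By Lemma \ref{lem:groups} with $G=K_n$ and $t=n$,
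\[
n=r+\frac q2\sum_{i=1}^{a}\big(3^{u_i}-3^{v_i}\big),
\]
where $0\leqslant r\leqslant18q\eta\log N$ and $a\leqslant m:=\lfloor90\eta\log N\rfloor$. All exponents lie in $\{0,\ldots,L-1\}$, where $L=\lfloor\log_3N\rfloor+1$. The number $n$ is determined by $r$ and the two multisets of exponents. So there are $O(\log N)\binom{L+m}{m}^2$ possibilities for $n$, which is $o(\sqrt N)$ when $\eta$ is small enough.
\end{proof}

\section{The range of $p$}\label{sec:small}

It remains to combine the upper and lower bounds.

\begin{proof}[Proof of Corollary \ref{cor:range}]
Suppose that $p=n^{-o(1)}$. Theorem \ref{thm:upper} applies with some $k\to\infty$ and gives $\wsat(\Gnp,F)=c_Fn+o(n)$ with high probability. If $\delta(F)\geqslant2$, then a weakly $(K_n,F)$-saturated graph has no isolated vertex, so $c_F>0$ and \eqref{eq:asymp} follows. If $\delta(F)=1$, then even \eqref{eq:exact} holds with high probability, by \cite[Theorem 1.4]{KMMT} as quoted in the introduction.

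Conversely, suppose that $p\leqslant n^{-\varepsilon}$ for some $\varepsilon>0$ and infinitely many $n$. If $p\geqslant n^{-3/4}$ for infinitely many of these $n$, then \eqref{eq:lower} shows that \eqref{eq:asymp} fails for $F_*$. Otherwise, along a subsequence, $\Gnp$ is $K_4$-free with high probability. Then $\wsat(\Gnp,K_4)$ and $\wsat(\Gnp,K_5)$ both equal its number of edges. As $c_{K_4}=2$ and $c_{K_5}=3$, \eqref{eq:asymp} fails for at least one of these two graphs.
\end{proof}

\begin{remark}
The following hold for $F_*$ with high probability, where $\varepsilon>0$ is fixed and $C$ is a large constant.
\begin{itemize}
\item If $n^{-3/4}\leqslant p\leqslant n^{-\varepsilon}$, then $\wsat(\Gnp,F_*)\geqslant(1+\Omega(\varepsilon))\wsat(n,F_*)$.
\item If $p=n^{-o(1)}$, then $\wsat(\Gnp,F_*)=(1+o(1))\wsat(n,F_*)$.
\item If $p$ is constant, then $\wsat(\Gnp,F_*)=\wsat(n,F_*)+\Theta(n/\log n)$.
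\item If $n^{-3/4}\leqslant p\leqslant1-C(\log n)^2/n$, then \eqref{eq:exact} fails, by \eqref{eq:lower} and Theorem \ref{thm:main}(i).
\end{itemize}
Two questions remain open. Our results place the best exponent of the logarithm in Theorem \ref{thm:rate} between $1/3$ and $1$, but do not determine it. We also do not know whether the exceptional set $\mathcal E$ is needed.
\end{remark}

\end{document}
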